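\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cl}{\operatorname{Cl}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Characteristic functions for large P\'olya urns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a large two-color P\'olya urn, the second term of the composition vector has
a non-Gaussian random coefficient. Chauvin, Pouyanne and Sahnoun expressed the
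characteristic function of this coefficient, in continuous time, through the
inverse of an Abelian integral.

We give a short, self-contained proof of their theorem, including its uniqueness
statement. A rational change of unknown reduces the problem to one separable
equation in a half-plane, and the urn being large means that the integrand maps
this half-plane into itself. This inequality shows that the integral is
invertible and that the formula holds on the whole line. No description of a
conformal image and no boundary correspondence theorem is needed.
\end{abstract}

\section{Introduction}

Take an urn of red and black balls with replacement matrix
$R=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. At each step a
uniformly chosen ball is inspected and returned. A red one brings in $a$ red and
$b$ black balls, and a black one brings in $c$ red and $d$ black balls. Suppose
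that $a+b=c+d=S$. The eigenvalues of $R$ are then $S$ and $m=a-c=d-b$, and the
urn is \emph{large} if $S/2<m<S$. After $n$ steps, the composition of a large urn
differs from its linear drift by a random term of order $n^{m/S}$.

Several methods apply to such urns: the continuous-time embedding of Athreya and
Karlin \cite{AK} and Janson \cite{Jan}, the analytic combinatorics of Flajolet
and his coauthors \cite{FGP,FDP}, and the algebraic approach of Pouyanne
\cite{Pou}. In continuous time, the coefficient of the random term is a
martingale limit $W^{CT}$. Write $\cF$ and $\cG$ for its characteristic functions
when the urn starts from one red ball and from one black ball, respectively. They
satisfy
\begin{equation}\label{system}
\begin{cases}
F(x)+mxF'(x)=F(x)^{a+1}G(x)^{b},\\
G(x)+mxG'(x)=F(x)^{c}G(x)^{d+1}.
\end{cases}
\end{equation}
Chauvin, Pouyanne and Sahnoun \cite{CPS} solved this system by means of the
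Abelian integral
\begin{equation}\label{defI}
I_b(z)=\int_{[z,z\infty)}(1+u^m)^{b/m}\,\frac{du}{u^{S+1}},
\qquad z\in\cV=\{z\ne0:\ 0<\arg z<\pi/m\},
\end{equation}
where the path is the ray $\{tz: t\geq1\}$ and the power is principal. Their main
result is the following.

\begin{Thm}
Let the urn be large, with $bc\neq0$. The function $I_b$ is conformal on $\cV$
and has an inverse $J_b$ on the lower half-plane. There are explicit constants
$K\in\C$ and $C_b<0$ such that
\[
\cF(x)=Kx^{-1/m}J_b\Bigl(C_b+\frac{K^S}{S}x^{-S/m}\Bigr),\qquad x>0.
\]
The same formula with $c$ in place of $b$ gives the complex conjugate of $\cG(x)$.
\end{Thm}

The full statement, with the constants and the uniqueness assertion, is
Theorem~\ref{main}.

The proof in \cite{CPS} passes to a monomial system by a ramified change of
variable. It computes the boundary values of $I_b$ and identifies the image of
$\cV$ by boundary correspondence. It obtains the sign of $C_b$ by pairing the
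terms of a series. It then solves the system locally, extends the solution, and
repeats the computation for $x<0$. We know of no later proof of the formula. The
contraction method \cite{Jan,CMP} characterizes the limit laws but does not
compute them.

We use instead the unknown $y=F^{-m}/(\lambda x)$, for a suitable imaginary
constant $\lambda$. The variable $x$ is unchanged, the sector becomes the lower
half-plane, and the integrand becomes
\[
h(\zeta)=\zeta^{c/m}(1+\zeta)^{b/m}.
\]
The condition $m>S/2$ reads $b+c<m$, so \emph{$h$ maps the lower half-plane into
itself}. Its primitive $H$ is therefore injective, and $H(\R)$ misses the lower
half-plane. The second fact shows both that $J_b$ exists and that $y$ never
leaves the half-plane. Finally, comparing $h$ with a single power
$(\zeta+\theta)^{(b+c)/m}$ gives the constant of integration, and the
arithmetic--geometric mean inequality gives its sign.

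Some ingredients are borrowed. Sections~\ref{model} and~\ref{fourier} are
standard \cite{AK,Jan,CPS} and are included for completeness. We take from
\cite{CPS} the first integral, the reduction to a quadrature, and the idea of
fixing the constant at $x=0$. That paper also meets $H$, on the real axis only,
when computing boundary values. The integration of urn systems by Abelian
integrals goes back to \cite{FGP,FDP}. The injectivity argument is the classical
one of Wolff, Noshiro and Warschawski \cite{Wol,Nos,War}. For the related
elephant random walk, an inverse incomplete beta integral appears in \cite{GLRS},
and Schwarz--Christoffel maps, of which $H$ is an example, appear in \cite{GR}.
The contribution of this note is the half-plane argument of
Section~\ref{resolution}.

\section{The model}\label{model}

\subsection{Parameters and hypotheses}

Throughout, $a,b,c,d$ are nonnegative integers with $a+b=c+d=S$, and
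\[
m=a-c=d-b,\qquad S/2<m<S,\qquad b,c\geq1.
\]
Note that $b+c=S-m$. We put
\begin{equation}\label{parameters}
p=\frac cm,\qquad q=\frac bm,\qquad \gamma=\frac Sm=1+p+q,\qquad
\theta=\frac b{b+c},\qquad \lambda=i\,\frac{m(b+c)}{S}.
\end{equation}
Thus $0<p+q<1$ and $1<\gamma<2$. Also $q=\theta(\gamma-1)$ and
$p=(1-\theta)(\gamma-1)$.

\subsection{Embedding in continuous time}

Let every ball ring at rate $1$, independently of the others, and apply the
replacement rule at each ring. Write $(U_1(t),U_2(t))$ for the numbers of red and
black balls. Their sum $N(t)$ jumps by $S$ at rate $N(t)$, so it does not explode
and $\E N(t)=N(0)e^{St}$.

The quantity $D=(bU_1-cU_2)/S$ jumps by $mb/S$ at rate $U_1$ and by $-mc/S$ at
rate $U_2$. Its drift is $mD$, so $M(t)=e^{-mt}D(t)$ is a local martingale. The
jumps of $M$ occur at rate $N(t)$ and have size at most $me^{-mt}$. Hence
\[
\E\langle M\rangle_\infty\leq m^2N(0)\int_0^\infty e^{(S-2m)t}\,dt<\infty,
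\]
and $M$ is a martingale converging almost surely and in $L^2$. Its limit is
$W^{CT}$.

We call this limit $X$ when the urn starts from one red ball, and $Y$ when it
starts from one black ball. Both are square integrable, with $\E X=b/S$ and
$\E Y=-c/S$.

\section{Characteristic functions: the differential system}\label{fourier}

Let $\cF(x)=\E e^{ixX}$ and $\cG(x)=\E e^{ixY}$. Distinct balls have independent
progenies, so an urn started from $\alpha$ red and $\beta$ black balls has a
limit with characteristic function $\cF^\alpha\cG^\beta$.

\begin{Prop}\label{propSystem}
The pair $(F,G)=(\cF,\cG)$ solves \eqref{system} on $\R$ and satisfies, as
$x\to0$,
\begin{equation}\label{boundary}
F(x)=1+i\frac bSx+O(x^2),\qquad G(x)=1-i\frac cSx+O(x^2).
\end{equation}
\end{Prop}

\begin{proof}
Since $X,Y\in L^2$, both functions are of class $C^2$, and \eqref{boundary} is
Taylor's formula. At its first ring, a red ball leaves $a+1$ red and $b$ black
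balls. Conditioning on the time of this ring gives
\[
\cF(x)=\int_0^\infty e^{-t}\,(\cF^{a+1}\cG^b)(xe^{-mt})\,dt.
\]
For $x=\pm e^{ms}$ this reads
$e^s\cF(\pm e^{ms})=\int_{-\infty}^s e^r(\cF^{a+1}\cG^b)(\pm e^{mr})\,dr$.
Differentiating in $s$ gives the first equation of \eqref{system}, which is
trivial at $x=0$. The second is obtained in the same way.
\end{proof}

\section{Resolution of the differential system}\label{resolution}

\subsection{Change of functions}

\begin{Lem}\label{change}
Let $F,G:(0,\infty)\to\C$ be differentiable and satisfy \eqref{system} and
\eqref{boundary}. Then $F$ and $G$ do not vanish, and $y=F^{-m}/(\lambda x)$
satisfies
\begin{equation}\label{eqy}
1+y=\frac{G^{-m}}{\lambda x},\qquad
y'=-\frac{F^cG^b}{\lambda x^2},\qquad
y+\theta=\frac{1+O(x^2)}{\lambda x}\quad(x\to0).
\end{equation}
\end{Lem}

\begin{proof}
The function $F$ is nonzero near $0$ and solves the linear equation
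$mxF'=(F^aG^b-1)F$, so it never vanishes. The same holds for $G$. Since $a-m=c$
and $d-m=b$,
\[
\Bigl(\frac{F^{-m}}x\Bigr)'=-\frac{F+mxF'}{x^2F^{m+1}}=-\frac{F^cG^b}{x^2}
=-\frac{G+mxG'}{x^2G^{m+1}}=\Bigl(\frac{G^{-m}}x\Bigr)'.
\]
This gives $y'$ and shows that $(G^{-m}-F^{-m})/(\lambda x)$ is constant. By
\eqref{boundary},
\[
F^{-m}=1-\theta\lambda x+O(x^2),\qquad G^{-m}=1+(1-\theta)\lambda x+O(x^2).
\]
So the constant is $1$, and the last relation in \eqref{eqy} holds.
\end{proof}

\subsection{The Abelian integral and its inverse}

Let $\LL=\{\Im\zeta<0\}$. Powers of points of the closure $\Cl(\LL)$ are taken
with argument in $[-\pi,0]$. For $\zeta\in\Cl(\LL)$, set
\[
h(\zeta)=\zeta^p(1+\zeta)^q,\qquad H(\zeta)=\int_0^\zeta h(t)\,dt.
\]
Both functions are continuous on $\Cl(\LL)$ and holomorphic in $\LL$, and the
integral does not depend on the path in $\Cl(\LL)$. On $\LL$, the argument of $h$
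lies strictly between $-(p+q)\pi$ and $0$. Since $p+q<1$,
\begin{equation}\label{key}
\Im h<0\ \text{ on }\LL,\qquad\text{and hence}\qquad \Im h\leq0\ \text{ on }\R.
\end{equation}
The constant in the theorem is
\begin{equation}\label{defC}
C_b=\sum_{n\geq0}\binom{b/m}{n}\Bigl(\frac1{S-b+mn}+\frac1{mn-S}\Bigr).
\end{equation}

\begin{Prop}[Properties of $H$]\label{propH}\leavevmode
\begin{enumerate}
\item[\rm(i)] As $\zeta\to\infty$ in $\Cl(\LL)$,
$H(\zeta)=mC_b+\frac1\gamma(\zeta+\theta)^\gamma+O(|\zeta|^{\gamma-2})$.
\item[\rm(ii)] $C_b<0$.
\item[\rm(iii)] $\Im H\geq0$ on $\R$.
\item[\rm(iv)] $H$ is injective on $\LL$, and $H(\LL)$ contains $\LL$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) We have $h(t)=\sum_n\binom qn t^{p+n}$ for $0\leq t\leq1$, and
$h(t)=\sum_n\binom qn t^{\gamma-1-n}$ for $|t|\geq1$. As
$\sum_n|\binom qn|<\infty$, we may integrate termwise from $0$ to $1$, and then
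from $1$ to $\zeta$ within $|t|\geq1$. The constant terms add up to $mC_b$, so
\[
H(\zeta)=mC_b+\sum_{n\geq0}\binom qn\frac{\zeta^{\gamma-n}}{\gamma-n}
=mC_b+\frac{\zeta^\gamma}\gamma+\theta\zeta^{\gamma-1}+O(|\zeta|^{\gamma-2}).
\]
The two powers of $\zeta$ displayed on the right are the first two terms of
$(\zeta+\theta)^\gamma/\gamma$.

(ii) For $t\geq0$, the arithmetic--geometric mean inequality gives
\[
h(t)=\bigl(t^{1-\theta}(1+t)^\theta\bigr)^{\gamma-1}\leq(t+\theta)^{\gamma-1}.
\]
Hence $H(t)-(t+\theta)^\gamma/\gamma\leq-\theta^\gamma/\gamma$. By (i), the left
side tends to $mC_b$ as $t\to+\infty$.

(iii) For $\zeta\geq0$, $H(\zeta)$ is real. For $\zeta<0$,
$\Im H(\zeta)=-\int_\zeta^0\Im h\geq0$ by \eqref{key}.

(iv) For distinct $\zeta_0,\zeta_1\in\LL$, the quotient
$(H(\zeta_1)-H(\zeta_0))/(\zeta_1-\zeta_0)$ is the mean of $h$ on the segment
$[\zeta_0,\zeta_1]$. It is nonzero by \eqref{key}, so $H$ is injective.

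The set $\LL\cap H(\LL)$ is open, and by (i) it contains $H(-ir)$ for large $r$.
It is also closed in $\LL$. Indeed, let $\zeta_n\in\LL$ and
$H(\zeta_n)\to w\in\LL$. By (i) the sequence $(\zeta_n)$ is bounded. Any limit
point $\zeta$ has $H(\zeta)=w$, so it is not real by (iii). Since $\LL$ is
connected, $\LL\cap H(\LL)=\LL$.
\end{proof}

The map $z\mapsto z^{-m}$ is a conformal bijection from $\cV$ onto $\LL$, with
inverse $\zeta\mapsto\zeta^{-1/m}$. Put $t=u^{-m}$ in \eqref{defI}. Then
$(1+u^m)^q=(1+t)^qt^{-q}$ and $u^{-S-1}\,du=-t^{p+q}\,dt/m$, so
\begin{equation}\label{IH}
I_b(z)=\frac1mH(z^{-m}),\qquad z\in\cV.
\end{equation}
By Proposition~\ref{propH}(iv), $I_b$ is conformal on $\cV$ and its image
contains $\LL$.

\begin{Def}
For $w\in\LL$, let $J_b(w)$ be the unique $z\in\cV$ with $I_b(z)=w$, and set
$J_b(\overline w)=\overline{J_b(w)}$. Exchanging the two colors defines $I_c$,
$J_c$ and $C_c<0$.
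\end{Def}

\begin{Rem}
Only nonreal arguments of $J_b$ occur below. As in \cite{CPS}, one may regard
$J_b$ as a holomorphic function on $\C\setminus(-\infty,0]$. Indeed, $H$ is
analytic with positive derivative on $(0,\infty)$ and maps this half-line onto
itself, so its local inverses there join the two halves of $J_b$.
\end{Rem}

\subsection{Computation of the characteristic functions}

Powers of $\lambda x$, for $x>0$, are taken with argument $\pi/2$. Let
\[
K=\lambda^{-1/m}=\Bigl(\frac S{m(S-m)}\Bigr)^{1/m}e^{-i\pi/(2m)}.
\]
The next statement is Theorem~6.7 of \cite{CPS}, where both $C_b$ and $C_c$ are
written $C_0$.

\begin{Th}\label{main}
The pair $(\cF,\cG)$ is the only pair of differentiable functions from $\R$ to
$\C$ that satisfies \eqref{system} and \eqref{boundary}. For $x>0$,
\begin{equation}\label{formulas}
\begin{cases}
\cF(x)=Kx^{-1/m}\,J_b\Bigl(C_b+\dfrac{K^S}{S}\,x^{-S/m}\Bigr),\\[3mm]
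\cG(x)=\overline Kx^{-1/m}\,J_c\Bigl(C_c+\dfrac{\overline K^S}{S}\,x^{-S/m}\Bigr),
\end{cases}
\end{equation}
and $\cF(-x)=\overline{\cF(x)}$, $\cG(-x)=\overline{\cG(x)}$.
\end{Th}

\begin{proof}
By Proposition~\ref{propSystem}, it suffices to prove these formulas for an
arbitrary solution $(F,G)$ of \eqref{system} and \eqref{boundary}. For $x>0$, let
$y(x)$ be as in Lemma~\ref{change} and put
\[
w(x)=mC_b+\frac1\gamma(\lambda x)^{-\gamma}.
\]
Then $w(x)\in\LL$, because $C_b$ is real and $(\lambda x)^{-\gamma}$ has argument
$-\gamma\pi/2\in(-\pi,0)$.

(1) Since $y\sim1/(\lambda x)$ as $x\to0$, there is a largest interval $(0,x_0)$,
with $0<x_0\leq\infty$, on which $y\in\LL$. On this interval,
\begin{equation}\label{roots}
y^{-1/m}=(\lambda x)^{1/m}F,\qquad (1+y)^{-1/m}=(\lambda x)^{1/m}G.
\end{equation}
Indeed, in each identity the ratio of the two sides is an $m$th root of unity, is
continuous in $x$, and tends to $1$ as $x\to0$. Hence
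$h(y)=(\lambda x)^{1-\gamma}F^{-c}G^{-b}$, and \eqref{eqy} gives
\[
\frac d{dx}H(y)=h(y)\,y'=-\frac{(\lambda x)^{-\gamma}}x=w'(x).
\]
So $H(y)-w$ is constant. By Proposition~\ref{propH}(i) and the last relation in
\eqref{eqy}, as $x\to0$,
\[
H(y)-w=\frac{(y+\theta)^\gamma-(\lambda x)^{-\gamma}}\gamma+O(x^{2-\gamma})
=O(x^{2-\gamma})\longrightarrow0.
\]
Therefore $H(y)=w$ on $(0,x_0)$.

(2) If $x_0$ were finite, $y(x_0)$ would be real, and by continuity
$H(y(x_0))=w(x_0)\in\LL$. This contradicts Proposition~\ref{propH}(iii), so
$x_0=\infty$. For every $x>0$, the point $z=x^{1/m}F(x)/K$ equals $y^{-1/m}$ by
\eqref{roots}. It thus lies in $\cV$, and \eqref{IH} gives
\[
I_b(z)=\frac{w(x)}m=C_b+\frac{K^S}Sx^{-S/m}.
\]
This is the first formula in \eqref{formulas}.

(3) The pair $(\overline G,\overline F)$ satisfies \eqref{system} and
\eqref{boundary} with $(a,b,c,d)$ replaced by $(d,c,b,a)$, which leaves $m$, $S$
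and $K$ unchanged. Applying the first formula to this pair and conjugating gives
the second. Finally, $x\mapsto(\overline{F(-x)},\overline{G(-x)})$ also satisfies
\eqref{system} and \eqref{boundary}. It is therefore given by \eqref{formulas}
for $x>0$, and so it coincides with $(F,G)$ there.
\end{proof}

\section{Concluding remarks}

\subsection{Weaker boundary conditions}

Uniqueness still holds if $O(x^2)$ is replaced by $o(|x|^{S/m})$ in
\eqref{boundary}. The last relation in \eqref{eqy} then becomes
$y+\theta=(1+o(x^\gamma))/(\lambda x)$. This still gives $H(y)-w\to0$ in step~(1),
and nothing else changes.

\subsection{Scope}

The proof never locates the boundary of $I_b(\cV)$. It only uses that this
boundary avoids $\LL$. The exact shape of $I_b(\cV)$ is found in \cite{CPS},
which goes on to study the analytic continuation of $\cF$ and the support and
density of $W^{CT}$. Those further results are not reproved here.

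\end{document}
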